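\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetArgSty{textrm}
\renewcommand{\algorithmcfname}{Mechanism}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\low}{\mathrm{floor}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{\bf Group-Aware Metric Distortion Lies Strictly Between 3 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\allowdisplaybreaks

\maketitle

\begin{abstract}
We study a metric voting problem in which the agents are partitioned into known groups and report only rankings of the alternatives. An alternative is evaluated either by the largest average distance within a group (Max-of-Avg), or by the average over the groups of the largest distance (Avg-of-Max). For both objectives, the best distortion of a deterministic mechanism is known to be $3$ when there are two alternatives, and $5$ when the mechanism ignores the groups. Whether a mechanism that uses the groups can guarantee $3$ in general was left open. We show that it cannot, already for three alternatives. With many alternatives, we prove lower bounds of $1+2\sqrt{2} \approx 3.828$ for Max-of-Avg and $2+\sqrt{3} \approx 3.732$ for Avg-of-Max. Knowing the groups nevertheless helps: we give a polynomial-time mechanism with distortion at most $2+\sqrt{5} \approx 4.236$ for each objective.
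\end{abstract}

\section{Introduction} \label{sec:intro}
Suppose that you are the dean of a small college, and must choose a site for its new library. The professors will happily rank the proposed sites, but none of them will say exactly how far she would have to walk. Your predecessor built the cafeteria where the average professor wanted it, and the Department of Geology, now a long hike from lunch, has not forgiven him. You therefore announce that a site will be judged by how well it serves the department that it serves worst. A colleague assures you that rankings are enough to get within a factor of three of the best site. Her theorem, however, says nothing about departments. You do know who works in which department. Is that enough to keep her promise?

This is a question about {\em metric distortion}~\citep{ABEPS18}. Agents and alternatives are points of an unknown metric space, each agent ranks the alternatives by distance, and a mechanism must choose an alternative from the rankings alone. Its distortion is the worst-case ratio between the cost of its choice and the optimal cost. For the average distance, the best distortion of a deterministic mechanism is $3$~\citep{GHS20,KK22}. The same guarantee holds for the maximum distance, and more generally for the sum of any number of the largest distances~\citep{GHS20}.

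All of these objectives treat the agents as interchangeable. When the agents form groups, such as districts or departments, it also matters how the cost is spread over the groups. \citet{AFV22} proposed two objectives for this purpose. {\em Max-of-Avg} is the largest average distance in any group, and {\em Avg-of-Max} is the average, over the groups, of the largest distance in the group.

\citet{AAJV25} studied these objectives for mechanisms that see all the rankings. They showed that the best distortion of {\em group-oblivious} mechanisms, which are not told the groups, is $5$. For {\em group-aware} mechanisms, they recovered the bound of $3$ in two cases: when there are only two alternatives, and when the distances between the alternatives are known. They left open the distortion of group-aware mechanisms that use only rankings of more than two alternatives. To our knowledge, no bounds other than $3$ and $5$ were known for this problem.

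\subsection{Our Contribution}
We show that, for both objectives, the answer is neither $3$ nor $5$. First, there is a group-aware mechanism with distortion at most $2+\sqrt{5}$. Second, already with three alternatives, every group-aware mechanism has distortion at least $13/4$. Hence, distortion $3$ can be guaranteed for two alternatives but not for three. With many alternatives, the lower bound grows to $2+\sqrt{3}$ for Avg-of-Max and to $1+2\sqrt{2}$ for Max-of-Avg. Finally, on the line, the best distortion is exactly $3$ for any number of alternatives. Table~\ref{tab:overview} summarizes the bounds. We do not determine the exact optimal distortion in general metric spaces, where gaps of about $0.41$ and $0.50$ remain.

\renewcommand{\arraystretch}{1.3}
\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
            & Previously & General metrics & Three alternatives & Line \\ \hline
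Max-of-Avg  & $[3,5]$ & $[1+2\sqrt{2},\, 2+\sqrt{5}]$ & $\geq 13/4$ & $3$ \\ \hline
Avg-of-Max  & $[3,5]$ & $[2+\sqrt{3},\, 2+\sqrt{5}]$  & $\geq 13/4$ & $3$ \\ \hline
\end{tabular}
\caption{Bounds on the best distortion of deterministic group-aware mechanisms. The first column gives the bounds for general metrics that follow from \citet{AAJV25}.}
\label{tab:overview}
\end{table}

Our approach has parallels with the one that \citet{DKV26} use for distributed facility location. Their mechanisms take one order statistic within the groups and another over the groups, and tune these to balance the terms of a general bound. A general metric space has no order, but each of our pairwise comparisons can be described by two such order statistics. We combine the comparisons as in the weighted uncovered set of \citet{MW19}.

Their lower bound of $1+\sqrt{2}$ alternates between two conditions, one on the composition of a group and one on the final decision, and follows the resulting recurrence until it reaches a bad instance. That argument moves between many instances, which is possible because a distributed mechanism must treat a group in the same way wherever it appears. A group-aware mechanism has no such restriction. In our lower bound for Max-of-Avg, we also use a recurrence, but place it inside a single instance, with one group and one alternative for each step. The composition of each group determines a metric, which in turn limits the composition of the next group. The recurrence advances precisely when the target distortion is below $1+2\sqrt{2}$.

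\subsection{Related Work}
Metric distortion was introduced by \citet{ABEPS18}, who proved a lower bound of $3$ for deterministic mechanisms and showed that the Copeland rule achieves $5$; see also the survey of \citet{AFSV21}. \citet{MW19} improved the upper bound to $2+\sqrt{5}$, and \citet{Kempe20} simplified their analysis. When the objective is the average distance, our mechanism selects from their weighted uncovered set, and our upper bound is theirs. The optimal bound of $3$ is due to \citet{GHS20}, with a simpler mechanism by \citet{KK22}. It also holds for the fairness ratio of \citet{GKM17}, and hence for every monotone symmetric norm of the distances. Our two objectives are monotone norms, so our lower bounds show that the symmetry assumption cannot be dropped.

Our lower bounds use the {\em biased metrics} of \citet{CR22}, which were developed for randomized mechanisms and led to randomized distortion below $3$~\citep{CRWW24}. Deterministic lower bounds above $3$ are known when a mechanism sees only part of the rankings. For example, \citet{CRTW25} proved such a bound for mechanisms that see only the pairwise majority margins, and \citet{LW26} recently gave a mechanism of that kind with distortion $1+2\sqrt{2}$ for the average distance. The mechanisms covered by our lower bounds see the complete rankings.

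Max-of-Avg and Avg-of-Max were first studied for {\em distributed} mechanisms, in which each group nominates one alternative and the winner is chosen from these nominations~\citep{AFV22}. Tuned quantiles give tight bounds on the line in that model~\citep{Voudouris23} and in distributed facility location~\citep{FKVZ24,DKV26}. In general metric spaces, the best distortion of deterministic ordinal distributed mechanisms is exactly $5$ for Max-of-Avg, and lies between $2+\sqrt{5}$ and $7$ for Avg-of-Max~\citep{AFV22,AKNPS25}. These lower bounds rely on the information lost between the two phases, and do not apply to our setting.

\section{The Model} \label{sec:model}
There is a set $N$ of $n$ agents and a set $A$ of $m \geq 2$ alternatives. The agents are partitioned into a set $G$ of $k$ non-empty groups, and $n_g$ denotes the size of group $g$. Agents and alternatives are points of a metric space with distance function $d$, where distinct points are allowed to be at distance $0$. Each agent $i$ reports a strict ranking $\succ_i$ of $A$. The metric is {\em consistent} with the rankings, meaning that $a \succ_i b$ implies $d(i,a) \leq d(i,b)$. We write $a \succeq_i b$ if $a \succ_i b$ or $a=b$. A {\em profile} consists of the rankings and the partition into groups.

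For a vector $\bv=(v_i)_{i \in N}$ of non-negative numbers, the two objectives are
\begin{itemize}
    \item {\bf (Max-of-Avg)} $F(\bv) = \max_{g \in G} \frac{1}{n_g}\sum_{i \in g} v_i$;
    \item {\bf (Avg-of-Max)} $F(\bv) = \frac{1}{k}\sum_{g \in G} \max_{i \in g} v_i$.
\end{itemize}
Once the objective $F$ is fixed, the cost of an alternative $a$ is $\cost(a) = F\big((d(i,a))_{i \in N}\big)$. A {\em (group-aware) mechanism} deterministically maps each profile to an alternative $w$. Its {\em distortion} is the supremum of
\begin{align*}
    \frac{\cost(w)}{\min_{a \in A}\cost(a)}
\end{align*}
over all profiles and all consistent metrics, where $0/0=1$.

For each of the two objectives, there is a finite set $P$ of probability distributions on $N$ such that
\begin{align} \label{eq:max-of-averages}
    F(\bv) = \max_{p \in P} \sum_{i \in N} p_i v_i \quad \text{for every } \bv.
\end{align}
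For Max-of-Avg, $P$ consists of the uniform distributions on the groups. For Avg-of-Max, it consists of the uniform distributions on the sets that contain exactly one agent from each group.

Let $N_{ab} = \{i \in N: a \succ_i b\}$. The {\em support} of $a$ against $b$ is the value of $F$ on the indicator vector of $N_{ab}$, that is,
\begin{align*}
    q(a,b) = \max_{p \in P} p(N_{ab}).
\end{align*}
Note that $q(a,a)=0$, and that $q(a,b)+q(b,a) \geq 1$ whenever $a \neq b$.

\section{A Class of Threshold Mechanisms} \label{sec:upper}
We begin with a class of mechanisms that has a parameter $\theta \in (0,1)$. Say that $a$ {\em beats} $b$ if $q(b,a) < \theta$. This relation is decided in two phases. In Phase~1, each group may object to $a$ beating $b$, and in Phase~2 the objections are counted.
\begin{itemize}
    \item For Max-of-Avg, a group objects if at least a $\theta$-fraction of its agents prefer $b$ to $a$, and $a$ beats $b$ if no group objects.
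    \item For Avg-of-Max, a group objects if at least one of its agents prefers $b$ to $a$, and $a$ beats $b$ if less than a $\theta$-fraction of the groups object.
\end{itemize}
Every alternative beats itself, and two alternatives may beat each other. Mechanism $\mathcal{M}(\theta)$ outputs an alternative that beats as many alternatives as possible; see Mechanism~\ref{mech:threshold}. It runs in $O(nm^2)$ time.

\begin{algorithm}[h]
\caption{$\mathcal{M}(\theta)$}
\label{mech:threshold}
{\bf Input:} A profile, an objective $F$, and a parameter $\theta \in (0,1)$\;
{\bf Output:} An alternative $w$\;
\For{each alternative $a \in A$}
{
    $B(a) \gets \{b \in A: q(b,a) < \theta\}$\;
}
$w \gets \arg\max_{a \in A} |B(a)|$, with ties broken arbitrarily\;
\end{algorithm}

The analysis uses two lemmas. The first compares two alternatives directly, and is the usual argument for elections with two alternatives.

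\begin{lemma} \label{lem:direct}
For any alternatives $w$ and $o$ with $q(w,o)>0$,
\begin{align*}
    \cost(w) \leq \left(1+2\cdot\frac{q(o,w)}{q(w,o)}\right) \cost(o).
\end{align*}
\end{lemma}

\begin{proof}
Let $D = d(w,o)$. Every agent $i \in N_{wo}$ satisfies $D \leq d(i,w)+d(i,o) \leq 2d(i,o)$, so \eqref{eq:max-of-averages} gives $q(w,o) \cdot D \leq 2\,\cost(o)$. Moreover, $d(i,w) \leq d(i,o)+D$ for $i \in N_{ow}$, and $d(i,w) \leq d(i,o)$ for all other agents. Hence $\cost(w) \leq \cost(o) + q(o,w) \cdot D$, and the claim follows.
\end{proof}

The second lemma compares two alternatives through a third one. Let
\begin{align*}
    \lambda(\theta) = \max\left\{\frac{1}{\theta}, \frac{\theta}{1-\theta}\right\}.
\end{align*}

\begin{lemma} \label{lem:indirect}
If $w$, $o$ and $b$ are alternatives such that $q(b,w) < \theta \leq q(b,o)$, then $\cost(w) \leq (1+2\lambda(\theta))\, \cost(o)$.
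\end{lemma}

\begin{proof}
Let $D = d(w,o)$ and $h = d(b,o)$. Fix a distribution $p \in P$ with $p(N_{bo}) \geq \theta$. As in the previous proof, $2d(i,o) \geq h$ for every $i \in N_{bo}$. We consider two cases.

\medskip
\noindent
{\bf Case 1: $h \geq D$.}
Averaging with respect to $p$ gives $2\,\cost(o) \geq \theta h \geq \theta D$. By the triangle inequality, $\cost(w) \leq \cost(o)+D \leq (1+2/\theta)\,\cost(o)$.

\medskip
\noindent
{\bf Case 2: $h < D$.}
In this case $b \neq w$. Every agent $i \in N_{wb}$ satisfies
\begin{align} \label{eq:through-b}
    d(i,w) \leq d(i,b) \leq d(i,o)+h,
\end{align}
and thus $D \leq d(i,w)+d(i,o) \leq 2d(i,o)+h$. An agent in both $N_{wb}$ and $N_{bo}$ prefers $w$ to $o$, so she satisfies $2d(i,o) \geq D$. Therefore, for every agent $i$,
\begin{align*}
    2d(i,o) \geq h \cdot \one[i \in N_{bo}] + (D-h) \cdot \one[i \in N_{wb}].
\end{align*}
Since $p(N_{wb}) = 1-p(N_{bw}) \geq 1-q(b,w) > 1-\theta$, averaging with respect to $p$ gives
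\begin{align} \label{eq:opt-lower}
    2\,\cost(o) \geq \theta h + (1-\theta)(D-h).
\end{align}
On the other hand, \eqref{eq:through-b} and the triangle inequality show that every agent $i$ satisfies $d(i,w) \leq d(i,o) + h + (D-h)\cdot\one[i \in N_{bw}]$. Every distribution in $P$ gives $N_{bw}$ probability less than $\theta$, so
\begin{align*}
    \cost(w) - \cost(o) \leq h + \theta(D-h) \leq \lambda(\theta) \big(\theta h + (1-\theta)(D-h)\big).
\end{align*}
By \eqref{eq:opt-lower}, the last expression is at most $2\lambda(\theta)\,\cost(o)$.
\end{proof}

We can now bound the distortion for every value of the parameter, and then choose the best value.

\begin{theorem} \label{thm:upper}
For both Max-of-Avg and Avg-of-Max, and any $\theta \in (0,1)$, the distortion of $\mathcal{M}(\theta)$ is at most $1+2\lambda(\theta)$. In particular, for $\theta = (\sqrt{5}-1)/2$, it is at most $2+\sqrt{5}$.
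\end{theorem}

\begin{proof}
Let $w$ be the output of the mechanism and let $o$ be an optimal alternative. We may assume that $o \neq w$.

If there is an alternative $b \in B(w) \setminus B(o)$, then $q(b,w) < \theta \leq q(b,o)$, and Lemma~\ref{lem:indirect} gives the bound. Otherwise $B(w) \subseteq B(o)$, and so $B(w)=B(o)$ by the choice of $w$. Since $o \in B(o)$, we get $q(o,w) < \theta$, and hence $q(w,o) > 1-\theta$. The bound then follows from Lemma~\ref{lem:direct}.

The two terms of $\lambda(\theta)$ are equal when $\theta^2 = 1-\theta$, that is, for $\theta = (\sqrt{5}-1)/2$. For this value, $1+2\lambda(\theta) = 2+\sqrt{5}$.
\end{proof}

The proof uses nothing about the objective except \eqref{eq:max-of-averages}. So the theorem also holds for weighted or overlapping groups, and for maxima and averages nested to any depth.

\section{Lower Bounds for Three Alternatives} \label{sec:three}
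Each of our lower bounds consists of a single profile and, for every alternative $w$, a consistent metric in which $w$ is a poor choice. We first explain how these metrics are built.

A {\em height function} is a function $x: A \to \mathbb{R}_{\geq 0}$ that is zero on at least one alternative. For an agent $i$, define her {\em inversion}, and her {\em floor} at an alternative $a$, by
\begin{align*}
    \inv_i(x) = \max\{x(b)-x(c): b \succeq_i c\} \qquad \text{and} \qquad \low_i(x,a) = \min\{x(c): a \succeq_i c\}.
\end{align*}
The inversion is non-negative, and it is zero when the agent ranks the alternatives by non-decreasing height. The next lemma is the biased metric construction of \citet{CR22}, with the option of moving an agent further away from all alternatives. We include the short proof.

\begin{lemma} \label{lem:metric}
Let $x$ be a height function, and let $r_i \geq \inv_i(x)$ for every agent $i$. Then there is a consistent metric such that $d(i,a) = r_i/2 + \low_i(x,a)$ for all $i \in N$ and $a \in A$.
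\end{lemma}

\begin{proof}
Define $d(i,a)$ by this formula. These values are consistent with the rankings, since the floor can only increase as $a$ moves down a ranking. For any agents $i,j$ and any alternative $a$, we have $\low_i(x,a) \leq x(a) \leq \low_j(x,a) + r_j$. Hence, for any alternative $b$,
\begin{align} \label{eq:quadrilateral}
    d(i,a) \leq \frac{r_i}{2} + \frac{r_j}{2} + \left(\frac{r_j}{2} + \low_j(x,a)\right) \leq d(i,b) + d(j,b) + d(j,a).
\end{align}
Consider the complete bipartite graph between $N$ and $A$ with edge lengths $d(i,a)$. By \eqref{eq:quadrilateral}, three consecutive edges of a path can be replaced by one without increasing its length. So every edge is a shortest path between its endpoints, and the shortest-path metric has the required values.
\end{proof}

These metrics may have ties, but our bounds do not depend on them. Adding to each $d(i,a)$ a number in $[\eta,2\eta]$ that strictly increases down the ranking of $i$ preserves \eqref{eq:quadrilateral} and makes all preferences strict, and $\eta>0$ can be arbitrarily small.

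\begin{lemma} \label{lem:certificate}
Fix a profile and a number $\gamma>0$, and let $x^w$ be a height function for each $w \in A$.
\begin{itemize}
    \item[(a)] Suppose that, for every $w \in A$, there are numbers $r_g \geq \max_{i \in g}\inv_i(x^w)$ such that
    \begin{align*}
        \sum_{g \in G} \max_{i \in g} \low_i(x^w,w) \geq \gamma \sum_{g \in G} r_g > 0.
    \end{align*}
    Then every mechanism has distortion at least $1+2\gamma$ for Avg-of-Max.
    \item[(b)] Suppose that, for every $w \in A$, the average of $\inv_i(x^w)$ is at most $1$ in every group, and the average of $\low_i(x^w,w)$ is at least $\gamma$ in some group. Then every mechanism has distortion at least $1+2\gamma$ for Max-of-Avg.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the output of the mechanism on the profile, and let $o$ be an alternative with $x^w(o)=0$. We apply Lemma~\ref{lem:metric} to $x^w$, so that $d(i,o) = r_i/2$ for every agent $i$.

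For (a), set $r_i = r_g$ for every $i \in g$. Then $k\cdot\cost(o) = \frac12\sum_g r_g$ and $k\cdot\cost(w) \geq (\frac12+\gamma)\sum_g r_g$. For (b), choose $r_i \geq \inv_i(x^w)$ so that the average of $r_i$ is exactly $1$ in every group. Then $\cost(o) = \frac12$ and $\cost(w) \geq \frac12+\gamma$.
\end{proof}

A small instance now suffices to rule out distortion $3$.

\begin{theorem} \label{thm:three}
For both Max-of-Avg and Avg-of-Max, the distortion of any mechanism is at least $13/4$, even when there are only three alternatives.
\end{theorem}

\begin{proof}
Let $A=\{a,b,c\}$, and write rankings from best to worst. Listing the heights of $a,b,c$ in this order, let
\begin{align*}
    x^a = (2,0,1), \qquad x^b = (1,1,0), \qquad x^c = (0,1,1).
\end{align*}
For Avg-of-Max, we use nine groups of two agents each. The following table lists the groups. For each $w$, it gives the largest inversion for $x^w$ in the group, followed by the largest floor at $w$.
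\begin{center}
\begin{tabular}{c|c|c|c|c}
Copies & Rankings & $w=a$ & $w=b$ & $w=c$ \\ \hline
$6$ & $cba$, $bac$ & $(1,2)$ & $(1,1)$ & $(1,1)$ \\
$1$ & $cab$, $cba$ & $(2,2)$ & $(0,1)$ & $(1,0)$ \\
$2$ & $abc$, $acb$ & $(2,0)$ & $(1,1)$ & $(0,1)$ \\ \hline
\multicolumn{2}{c|}{Total $(R_w,S_w)$} & $(12,14)$ & $(8,9)$ & $(7,8)$
\end{tabular}
\end{center}
In each column, $S_w/R_w \geq 9/8$. So Lemma~\ref{lem:certificate}(a) gives a lower bound of $1+2\cdot 9/8 = 13/4$.

For Max-of-Avg, we use three groups $g_a$, $g_b$ and $g_c$ of nine agents each. Group $g_w$ contains a copy of one agent from each of the nine pairs above, namely one who maximizes $\low_i(x^w,w)$ in her pair. For every $w$, the total inversion for $x^w$ is at most $R_w$ in each of the three groups, and the total floor at $w$ is $S_w$ in $g_w$. After multiplying $x^w$ by $9/R_w$, Lemma~\ref{lem:certificate}(b) applies with $\gamma = 9/8$.
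\end{proof}

\section{Lower Bounds for Many Alternatives} \label{sec:many}
To obtain stronger bounds, we arrange the alternatives into {\em blocks} of equal length $L$. For a block $U=\{u_1,\ldots,u_L\}$, we use the following orders, again written from best to worst:
\begin{itemize}
    \item $U^\dn$ is the order $u_L, u_{L-1}, \ldots, u_1$;
    \item $U^\dn_{-j}$ is $U^\dn$ with $u_j$ removed;
    \item $U^\up_j$, for $j<L$, is the order $u_1,u_2,\ldots,u_L$ with $u_j$ and $u_{j+1}$ swapped.
\end{itemize}
Rankings are formed by concatenating such orders.

Against an alternative $u_j$ with $j<L$, we will use a {\em step function}. For a parameter $h \in [0,1]$, this is the height function that assigns $1+h$ to $u_1,\ldots,u_j$, assigns $0$ to $u_{j+1}$, and assigns $h$ to every other alternative, including those of the other blocks.

\begin{lemma} \label{lem:step}
Let $x$ be the step function of $u_j$ with parameter $h$, and let $i$ be an agent.
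\begin{itemize}
    \item[(a)] We always have $\inv_i(x) \leq 1+h$. If $i$ prefers $u_{j+1}$ to all of $u_1,\ldots,u_j$, then $\inv_i(x) \leq 1$. If $u_1,\ldots,u_j$ occupy the last $j$ positions of her ranking, then $\inv_i(x) \leq h$.
    \item[(b)] If $u_{j+1} \succ_i u_j$, then $\low_i(x,u_j) \geq h$. If the ranking of $i$ ends with $U^\dn$ or with $u_j$, then $\low_i(x,u_j) = 1+h$.
\end{itemize}
\end{lemma}

\begin{proof}
The heights are $0$, $h$ and $1+h$. Two heights can differ by more than $1$ only for a pair consisting of $u_{j+1}$ and one of $u_1,\ldots,u_j$, and by more than $h$ only if the higher alternative is one of $u_1,\ldots,u_j$ and the lower one is not. This proves (a). For (b), every alternative other than $u_{j+1}$ has height at least $h$. If the ranking ends with $U^\dn$ or with $u_j$, then $u_j$ and all alternatives below it have height $1+h$.
\end{proof}

Against the last alternative of a block, we will use a height function that rises slowly along the next block. An agent who swaps two consecutive alternatives of that block then incurs only a negligible inversion.

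\subsection{Avg-of-Max} \label{sec:many:am}
For Avg-of-Max, two blocks and three kinds of groups are enough.

\begin{theorem} \label{thm:am-lower}
For Avg-of-Max, the distortion of any mechanism is at least $2+\sqrt{3}$.
\end{theorem}

\begin{proof}
Fix an integer $L \geq 2$ and a rational number $t \in (0,1/2)$. There are two blocks $U$ and $V$ of length $L$, and the following kinds of groups:
\begin{itemize}
    \item Group $g_U$ has one agent with ranking $U^\up_j\, V^\dn$ for each $j<L$, and one agent with ranking $u_1,\ldots,u_{L-1}, V^\dn, u_L$.
    \item Group $g_V$ is defined in the same way, with $U$ and $V$ exchanged.
    \item Group $g_0$ has two agents, with rankings $U^\dn V^\dn$ and $V^\dn U^\dn$.
\end{itemize}
A $t$-fraction of the groups are copies of $g_U$, a $t$-fraction are copies of $g_V$, and the rest are copies of $g_0$. By symmetry, it suffices to give the height functions for the alternatives in $U$.

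\medskip
\noindent
{\bf Case 1: $w=u_j$ with $j<L$.}
Let $x^w$ be the step function of $u_j$ with $h=1$, and apply Lemma~\ref{lem:step}. In $g_U$, every inversion is at most $2$, and the agent with ranking $U^\up_j\,V^\dn$ has floor at least $1$. In $g_V$ and in $g_0$, every agent orders $U$ as $U^\dn$, so every inversion is at most $1$. Each of these two groups also has an agent whose ranking ends with $U^\dn$, and her floor is $2$. The condition of Lemma~\ref{lem:certificate}(a) thus holds for $w$ with ratio
\begin{align*}
    \frac{t + 2(1-t)}{2t+(1-t)} = \frac{2-t}{1+t}.
\end{align*}

\medskip
\noindent
{\bf Case 2: $w=u_L$.}
Let $x^w$ be $1$ on $U$, and let $x^w(v_j) = (j-1)/(L-1)$ for every $j$. Every inversion is at most $1$. In $g_V$, every inversion is at most $1/(L-1)$: the ranking $V^\up_j\,U^\dn$ is sorted by height up to one swap, and the ranking $v_1,\ldots,v_{L-1},U^\dn,v_L$ is sorted by height since $x^w(v_L)=1$. Every group has an agent whose ranking ends with $U^\dn$ or with $u_L$, and her floor at $w$ is $1$. The condition of Lemma~\ref{lem:certificate}(a) thus holds for $w$ with ratio
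\begin{align*}
    \frac{1}{1-t+t/(L-1)}.
\end{align*}

\medskip
As $L \to \infty$ and $t \to 2-\sqrt{3}$, both ratios tend to $(1+\sqrt{3})/2$. The theorem follows from Lemma~\ref{lem:certificate}(a).
\end{proof}

\subsection{Max-of-Avg} \label{sec:many:ma}
For Max-of-Avg, each alternative needs to be bad for only one group, so we can give each alternative a group of its own. The difficulty is that this group must have small inversions for the height functions of all the alternatives. We meet these requirements by changing the groups gradually, following a recurrence.

\begin{theorem} \label{thm:ma-lower}
For Max-of-Avg, the distortion of any mechanism is at least $1+2\sqrt{2}$.
\end{theorem}

\begin{proof}
Fix a rational number $\gamma \in (1,\sqrt{2})$. It suffices to prove a lower bound of $1+2\gamma$. Since $\gamma/2 < 1/\gamma$, we can choose a rational number $s$ and a positive integer $T$ such that
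\begin{align} \label{eq:parameters}
    s > \frac{\gamma}{2} \qquad \text{and} \qquad \gamma s + \frac{\gamma}{2T} \leq 1.
\end{align}
In particular, $1/2 < s < 1$. Define two sequences by setting $s_j = s$ for $1 \leq j \leq T$, and
\begin{align} \label{eq:recurrence}
    h_j = \gamma - s_j \ \text{ for } j \geq 1, \qquad s_j = \min\{1,\, 2s - h_{j-1}\} \ \text{ for } j > T.
\end{align}
The first equation will make the $j$-th alternative of a block bad for its own group, and the second will keep the inversions of that group small for the previous height function. Together they give $s_j = \min\{1, s_{j-1} + 2s-\gamma\}$ for $j>T$. Since $2s > \gamma$, there is a first index $L>T$ with $s_L=1$. For every $j \leq L$,
\begin{align} \label{eq:ranges}
    s \leq s_j \leq 1, \qquad 0 < h_j < s, \qquad \text{and} \qquad s_j + h_{j-1} \leq 2s \ \text{ if } j \geq 2.
\end{align}
For $j \leq T$, the last inequality holds because $s_j+h_{j-1} = \gamma$.

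There are three blocks $U$, $V$ and $Z$ of length $L$. For every $j \leq L$, the alternative $u_j$ has a group $g(u_j)$ with the following four types of agents.
\begin{center}
\begin{tabular}{c|c|c}
Type & Fraction of the group & Ranking \\ \hline
I   & $2s-s_j$ & $Z^\dn\, V^\dn\, U^\dn$ \\
II  & $1-s_j$  & $U^\up_j\, V^\dn\, Z^\dn$ \\
III & $s_j-s$  & $U^\dn_{-j}\, Z^\dn\, V^\dn\, u_j$ \\
IV  & $s_j-s$  & $V^\dn\, U^\dn_{-j}\, Z^\dn\, u_j$
\end{tabular}
\end{center}
The fractions are non-negative rational numbers that sum to $1$. Type II is absent for $j=L$, and types III and IV are absent for $j \leq T$.

For $j<L$, let $x^{u_j}$ be the step function of $u_j$ with parameter $h_j$. For the last alternative, let
\begin{align*}
    x^{u_L}(u_\ell) = \gamma, \qquad x^{u_L}(v_\ell) = \frac{\gamma}{2}\cdot\min\left\{1,\frac{\ell-1}{T}\right\}, \qquad x^{u_L}(z_\ell) = \frac{\gamma}{2} \qquad \text{for every } \ell \leq L.
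\end{align*}
The groups and the height functions of the alternatives in $V$ and $Z$ are obtained by applying the cyclic renaming $U \to V \to Z \to U$ once and twice, respectively. By this symmetry, it suffices to check the conditions of Lemma~\ref{lem:certificate}(b) for the groups $g(u_j)$. We start with the floors.

\begin{property} \label{prop:floor}
For every $j \leq L$, the average of $\low_i(x^{u_j},u_j)$ in $g(u_j)$ is at least $\gamma$.
\end{property}

\begin{proof}
Types I, III and IV form an $s_j$-fraction of the group, and their rankings end with $U^\dn$ or with $u_j$. For $j<L$, Lemma~\ref{lem:step}(b) shows that these agents have floor $1+h_j$, and that agents of type II have floor at least $h_j$. The average is thus at least $s_j+h_j = \gamma$. For $j=L$, we have $s_L=1$, and every agent has floor $\gamma$.
\end{proof}

Next, we bound the inversions.

\begin{property} \label{prop:inversion}
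For every $j \leq L$ and every alternative $w$, the average of $\inv_i(x^w)$ in $g(u_j)$ is at most $1$.
\end{property}

\begin{proof}
We consider five cases.

\medskip
\noindent
{\bf Case 1: $w \in \{v_\ell, z_\ell\}$ with $\ell<L$.}
All four types order $V$ as $V^\dn$ and $Z$ as $Z^\dn$. By Lemma~\ref{lem:step}(a), every inversion is at most $1$.

\medskip
\noindent
{\bf Case 2: $w=u_{j-1}$.}
By Lemma~\ref{lem:step}(a), the inversion is at most $h_{j-1}$ for type I, and at most $1+h_{j-1}$ for the other types. The average is at most $1+h_{j-1}-(2s-s_j)$, which is at most $1$ by \eqref{eq:ranges}.

\medskip
\noindent
{\bf Case 3: $w=u_\ell$ with $\ell<L$ and $\ell \neq j-1$.}
Since $u_{\ell+1} \neq u_j$, agents of types III and IV prefer $u_{\ell+1}$ to all of $u_1,\ldots,u_\ell$. By Lemma~\ref{lem:step}(a), the average inversion is at most
\begin{align*}
    (2s-s_j)\,h_\ell + (1-s_j)(1+h_\ell) + 2(s_j-s).
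\end{align*}
For fixed $h_\ell$, this expression is affine in $s_j \in [s,1]$, so it suffices to check the endpoints. At $s_j=s$, it equals $1+h_\ell-s$. At $s_j=1$, it equals $1-(2s-1)(1-h_\ell)$. Both values are at most $1$, since $h_\ell<s<1$ and $s>1/2$.

\medskip
\noindent
{\bf Case 4: $w \in \{u_L, v_L\}$.}
For $x^{u_L}$, the heights are $\gamma$ on $U$, exactly $\gamma/2$ on $Z$, and between $0$ and $\gamma/2$ on $V$. So an agent who ranks all of $V$ above all of $U$ has inversion at most $\gamma/2$. This holds for types I and IV. Similarly, for $x^{v_L}$, an agent who ranks all of $Z$ above all of $V$ has inversion at most $\gamma/2$, and this holds for types I and III. In both cases, these agents form a fraction $(2s-s_j)+(s_j-s) = s$ of the group, and the others have inversion at most $\gamma$. By \eqref{eq:parameters}, the average is at most
\begin{align*}
    \gamma\left(1-\frac{s}{2}\right) \leq \gamma\left(1-\frac{\gamma}{4}\right) = 1-\left(1-\frac{\gamma}{2}\right)^2 \leq 1.
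\end{align*}

\medskip
\noindent
{\bf Case 5: $w=z_L$.}
Here the heights are $\gamma$ on $Z$ and $\gamma/2$ on $V$. Along $u_1,\ldots,u_L$, they rise from $0$ to $\gamma/2$ in steps of at most $\gamma/(2T)$. Type I has inversion at most $\gamma$. The ranking of type II is sorted by height up to the swap of $u_j$ and $u_{j+1}$, so its inversion is at most $\gamma/(2T)$. Types III and IV are present only if $j>T$, in which case $u_j$ has height $\gamma/2$. In their rankings, every alternative below a member of $Z$ then has height at least $\gamma/2$. Since all alternatives outside $Z$ have height at most $\gamma/2$, their inversion is at most $\gamma/2$. By \eqref{eq:parameters}, the average is at most
\begin{align*}
    (2s-s_j)\,\gamma + (1-s_j)\,\frac{\gamma}{2T} + 2(s_j-s)\,\frac{\gamma}{2} \leq \gamma s + \frac{\gamma}{2T} \leq 1.
\end{align*}
This covers all alternatives.
\end{proof}

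By Properties~\ref{prop:floor} and~\ref{prop:inversion}, Lemma~\ref{lem:certificate}(b) gives a lower bound of $1+2\gamma$. The theorem follows by letting $\gamma$ tend to $\sqrt{2}$.
\end{proof}

\section{Tight Bounds for the Line} \label{sec:line}
We finally show that the lower bounds above do not extend to the line. We assume here that the alternatives occupy distinct points. The mechanism does not need to know their positions or their order.

Mechanism $\mathcal{M}^*$ outputs an alternative $w$ such that $q(w,a) \geq q(a,w)$ for every $a \in A$, if there is one. Otherwise, it runs $\mathcal{M}(\theta)$ with $\theta = (\sqrt{5}-1)/2$. In the first case, $q(w,a) \geq 1/2$ for every $a \neq w$, so Lemma~\ref{lem:direct} shows that $\cost(w)$ is at most $3$ times the optimal cost. In particular, $\mathcal{M}^*$ retains the guarantee of $2+\sqrt{5}$ in general metric spaces.

\begin{theorem} \label{thm:line}
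On the line, for both Max-of-Avg and Avg-of-Max, the distortion of $\mathcal{M}^*$ is at most $3$, and no mechanism has smaller distortion.
\end{theorem}

\begin{proof}
For the upper bound, we show that the first case of the mechanism always applies. Let $a_1,\ldots,a_m$ be the alternatives from left to right. Let $j$ be the smallest index such that $q(a_j,a_{j+1}) \geq q(a_{j+1},a_j)$, and let $j=m$ if there is no such index.

Consider any $\ell > j$. An agent who prefers $a_j$ to $a_{j+1}$ lies weakly to the left of their midpoint, so she also prefers $a_j$ to $a_\ell$. Equivalently, an agent who prefers $a_\ell$ to $a_j$ also prefers $a_{j+1}$ to $a_j$. Hence,
\begin{align*}
    q(a_j,a_\ell) \geq q(a_j,a_{j+1}) \geq q(a_{j+1},a_j) \geq q(a_\ell,a_j).
\end{align*}
For $\ell<j$, the choice of $j$ gives $q(a_j,a_{j-1}) > q(a_{j-1},a_j)$, and the symmetric argument shows that $q(a_j,a_\ell) \geq q(a_\ell,a_j)$.

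For the lower bound, we use the standard example of \citet{ABEPS18}, which has two alternatives and two agents with opposite rankings. Put the agents in one group for Max-of-Avg, and in separate groups for Avg-of-Max, so that the objective is the average distance. Place the chosen alternative at $0$ and the other one at $2$. Place the agent who prefers the chosen alternative at $1$, and the other agent at $2$. The two alternatives then have costs $3/2$ and $1/2$.
\end{proof}

\section{Conclusion and Open Questions} \label{sec:conclusion}
We studied deterministic mechanisms that know the rankings of the agents and the groups to which they belong. For both Max-of-Avg and Avg-of-Max, these mechanisms do strictly better than group-oblivious ones. They cannot match the distortion of $3$ that is available for the average distance, except in special cases such as two alternatives or the line.

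The main remaining question is the exact optimal distortion, which lies in $[1+2\sqrt{2}, 2+\sqrt{5}]$ for Max-of-Avg and in $[2+\sqrt{3}, 2+\sqrt{5}]$ for Avg-of-Max. Our mechanisms use only the pairwise supports, and our analysis compares at most three alternatives at a time, so either could be a source of improvement. Our strongest lower bound for Max-of-Avg needs many groups, and even Theorem~\ref{thm:three} uses three. It would be interesting to know whether distortion $3$ is possible with two groups. Finally, one can ask for the optimal distortion with respect to an arbitrary known monotone norm, for which a representation as in \eqref{eq:max-of-averages} need not exist.

\end{document}
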